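\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\omg}{\omega_1}
\newcommand{\cont}{2^\omega}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{A short proof that \lowercase{a}D does not imply linearly D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{aD-spaces, linearly D-spaces, irreducible spaces, almost disjoint families}
\subjclass[2020]{54D20, 54G20, 54A35}

\begin{document}

\begin{abstract}
In ZFC we construct a locally countable, locally compact, 0-dimensional $T_2$ space of size $\cont$ which is aD and fails to be linearly D. Hence CH suffices for such a space of size $\omg$, which Soukup obtained from $(\diamondsuit^*)$. The proof uses neither guessing sequences nor MAD families, and it answers Soukup's question whether a locally countable, locally compact example exists in ZFC.
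\end{abstract}

\maketitle

\section{Introduction}

Van Douwen's \emph{D-spaces} are surveyed by G. Gruenhage in \cite{gg}. We are concerned with two weaker notions: the \emph{aD-spaces} of A.V. Arhangel'skii and R. Buzyakova \cite{arhadd}, and the \emph{linearly D-spaces} of H. Guo and H.J.K. Junnila \cite{linD}. Arhangel'skii \cite[Problem 4.6]{arhcov} asked if some Tychonoff space is aD without being D, and Guo and Junnila \cite[Problem 2.12]{linD} asked if aD implies linearly D. D. Soukup gave a consistent answer to both questions.

\medskip
\textbf{Theorem} (\cite[Theorem 5.2]{soukup})\textbf{.} Under $(\diamondsuit^*)$, some locally countable, locally compact, 0-dimensional $T_2$ space of size $\omg$ is aD (equivalently, has only irreducible closed subspaces) and is not linearly D.

\medskip
He also raised the following question.

\medskip
\textbf{Problem} (\cite[Problem 5.15(2)$'$]{soukup})\textbf{.} Can one find, in ZFC alone, a locally countable, locally compact $T_2$ space which is aD but not (linearly) D?

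\medskip
Later Soukup \cite{clubs} separated aD from linearly D in ZFC, using Shelah's club guessing and three cases of cardinal arithmetic. Those spaces have size at least $\omega_2$ and are not locally countable. Recently B. Tsaban \cite{tsaban} constructed under CH a regular hereditarily Lindel\"of non-D space of size $\omg$. It is aD, but being Lindel\"of it is also linearly D. So neither result yields the theorem above.

In Section 3 we solve the problem with a space of size $\cont$. Since $(\diamondsuit^*)$ implies CH, Soukup's theorem follows at once.

The construction is a variant of the one in \cite[Theorem 4.10]{soukup}, which was made for a different problem of Guo and Junnila. As there, closed discrete fibers lie over real numbers, and an almost disjoint family separates the points of a fiber. The underlying recursion comes from the Kunen line \cite{jkr} and van Douwen's ZFC version of it \cite{vd}. The idea of letting the points of one large fiber index the members of a cover is also taken from \cite{soukup, clubs}.

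What we add is to make \emph{pairs} of points converge, instead of single points. This gives a form of Lebesgue's covering lemma (Claim \ref{lebesgue}): locally over all but countably many reals, any two points lie in a common member of a given open cover. Property aD then follows by mapping a fiber onto the set to be covered. The guessing sequence, the MAD families, the inner recursion along each fiber and the pressing down argument of \cite[Section 5]{soukup} are all unnecessary. No result of the papers cited above is used in the proof.

\section{Definitions}

A map $U$ which gives each point $x$ of a space $X$ an open set $U(x)\ni x$ is an \emph{open neighborhood assignment}, or ONA. It is \emph{monotone} iff any two of its values are comparable under inclusion.

\begin{dfn}
$X$ is a \emph{D-space} iff every ONA $U$ on $X$ admits a closed discrete $D\subseteq X$ with $\bigcup U[D]=X$. It is \emph{linearly D} iff every monotone ONA admits such a set.
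\end{dfn}

\begin{dfn}
Let $\cU$ be an open cover of $X$. A closed set $F\subseteq X$ is \emph{$\cU$-good} iff there are a closed discrete $A\subseteq F$ and a map $\phi:A\rightarrow\cU$ such that $a\in\phi(a)$ for all $a\in A$ and $F\subseteq\bigcup\phi[A]$. The space $X$ is \emph{aD} iff all its closed sets are $\cU$-good for all open covers $\cU$.
\end{dfn}

A space is \emph{irreducible} iff each of its open covers is refined by an open cover with no proper subcover. The next fact is one half of \cite[Theorem 1.8]{arhcov}; we include the proof for completeness.

\begin{prop}\label{irred}
Closed subspaces of an aD-space $X$ are irreducible.
\end{prop}
\begin{proof}
Let $\cV$ be a relatively open cover of a nonempty closed set $F$. Take $A$ and $\phi$ for $F$ and the open cover $\{V\cup(X\setminus F):V\in\cV\}$ of $X$. The sets $(\phi(a)\cap F)\setminus(A\setminus\{a\})$, for $a\in A$, are open in $F$, cover $F$ and refine $\cV$. Each $a\in A$ belongs only to its own set, so none of them can be omitted.
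\end{proof}

We also use three textbook facts: there is an almost disjoint family of $\cont$ infinite subsets of $\omega$, uncountable closed subsets of $\re$ have size $\cont$, and $\operatorname{cf}(\cont)>\omega$.

\section{On properties \lowercase{a}D and linearly D in ZFC}

We begin with a sum principle. The argument is the usual one for countable unions of closed D-subspaces, a result of Borges and Wehrly \cite{borges}.

\begin{clm}\label{sum}
Let $\cU$ be an open cover of a space $X$, and let $Y_n\subseteq X$ $(n\in\omega)$ be closed sets all of whose closed subsets are $\cU$-good. Then every closed $F\subseteq\bigcup_{n\in\omega}Y_n$ is $\cU$-good.
\end{clm}
\begin{proof}
By recursion, let $A_n$ and $\phi_n$ witness that the closed set $(F\cap Y_n)\setminus\bigcup_{m<n}G_m$ is $\cU$-good, and put $G_n=\bigcup\phi_n[A_n]$. The open sets $G_n$ cover $F$, and $G_n$ contains $A_n$ and misses $A_m$ for all $m>n$. So the sets $A_n\subseteq F$ are pairwise disjoint and form a locally finite family in $X$. Therefore $\bigcup_n A_n$ is closed discrete, and together with $\bigcup_n\phi_n$ it witnesses that $F$ is $\cU$-good.
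\end{proof}

\begin{thm}\label{main}
There is a locally countable, locally compact, 0-dimensional $T_2$ space $X$ of size $\cont$ which is aD and not linearly D.
\end{thm}
\begin{proof}
Fix an almost disjoint family $\cM\subseteq[\omega]^\omega$ of size $\cont$ and a well-ordering $\prec$ of $\re$ of type $\cont$. Let $X=\re\times\cM$ and let $\pi:X\rightarrow\re$ be the projection. For $r\in\re$ write
$$X_r=\{r\}\times\cM,\qquad X_{\prec r}=\bigcup_{s\prec r}X_s.$$
We call the sets $X_r$ \emph{fibers}. The topology and the intervals of $\re$ are always the Euclidean ones.

\begin{dfn}
A \emph{pair} is a subset of $X$ with one or two elements. For a family $\cP$ of pairs, let $L(\cP)$ be the set of reals $r$ such that every neighborhood of $r$ contains $\pi[p]$ for some $p\in\cP$. The family $\cP$ is \emph{rich} iff $\cP$ is countable and $L(\cP)$ is uncountable.
\end{dfn}

The set $L(\cP)$ is closed, so it has size $\cont$ when $\cP$ is rich. There are at most $\cont$ rich families. Going through them in order type at most $\cont$, choose distinct reals $r_\cP$ such that
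$$r_\cP\in L(\cP)\qquad\text{and}\qquad\bigcup\cP\subseteq X_{\prec r_\cP}.$$
This is possible since the countable set $\pi[\bigcup\cP]$ is $\prec$-bounded, so at each step fewer than $\cont$ elements of $L(\cP)$ are excluded.

By recursion on $r$ along $\prec$, we give each $x\in X_r$ a decreasing sequence of basic neighborhoods $B(x,k)$, $k\in\omega$. A set is open iff it contains a basic neighborhood of each of its points. We require that
\begin{enumerate}[(i)]
\item each $B(x,k)$ is countable, compact and open, and $x\in B(x,k)\subseteq\{x\}\cup X_{\prec r}$,
\item $\pi$ is continuous at every point of $X_r$,
\item distinct points of $X_r$ have disjoint neighborhoods.
\end{enumerate}
By (i), $X_{\prec r}$ is an open subspace whose topology is not changed at step $r$ or later.

If $r$ is not of the form $r_\cP$, let $B(x,k)=\{x\}$ for all $x\in X_r$. Suppose that $r=r_\cP$. Since $r\in L(\cP)$ and no member of $\cP$ meets $X_r$, we can alternately choose pairs $p_n\in\cP$ and reals $\varepsilon_n$ decreasing to $0$ so that
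$$\pi[p_n]\subseteq V_n=\{s\in\re:\varepsilon_{n+1}<|s-r|<\varepsilon_n\}.$$
As $p_n\subseteq X_{\prec r}$, conditions (i) and (ii) at earlier steps give a countable compact open set $K_n\subseteq X_{\prec r}$ with $p_n\subseteq K_n\subseteq\pi^{-1}[V_n]$. For $x=(r,M)\in X_r$ put
$$B(x,k)=\{x\}\cup\bigcup\{K_n:n\in M,\ n\geq k\}.$$
This set is countable and open. It is compact because every neighborhood of $x$ contains $K_n$ for all but finitely many $n\in M$. So (i) holds. Condition (ii) holds since $\pi[B(x,k)]\subseteq(r-\varepsilon_k,r+\varepsilon_k)$. The sets $K_n$ are pairwise disjoint, so $B((r,M),k)$ and $B((r,M'),k)$ are disjoint whenever $M\cap M'\subseteq k$. This gives (iii) and finishes the recursion.

The map $\pi$ is continuous by (ii), so $X$ is $T_2$ by (iii). Hence the basic neighborhoods are clopen, and $X$ is locally countable, locally compact and 0-dimensional. Each fiber is closed by (ii) and discrete by (i). Finally, since the members of $\cM$ are infinite, we have the following.
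\begin{itemize}
\item[$(*)$] If $\cP$ is rich, then every open set which meets $X_{r_\cP}$ contains a member of $\cP$ as a subset.
\end{itemize}

\begin{clm}\label{fiber}
If $F\subseteq X$ is closed and $\pi[F]$ is uncountable, then $F$ contains a fiber and $F$ is not discrete.
\end{clm}
\begin{proof}
Take a countable $Q\subseteq F$ with $\pi[Q]$ dense in $\pi[F]$, and let $\cP=\{\{q\}:q\in Q\}$. Then $\pi[F]\subseteq L(\cP)$, so $\cP$ is rich. By $(*)$ we have $X_{r_\cP}\subseteq\overline{Q}\subseteq F$. Since $X_{r_\cP}$ misses $Q$, its points are not isolated in $F$.
\end{proof}

\begin{clm}
$X$ fails to be linearly D.
\end{clm}
\begin{proof}
For $x\in X_r$ let $U(x)=X_{\prec r}\cup X_r$. By (i), this is a monotone ONA. If $D\subseteq X$ is closed discrete, then $\pi[D]$ is countable by Claim \ref{fiber}. So $D\subseteq X_{\prec s}$ for some $s$, and $\bigcup U[D]$ misses $X_s$.
\end{proof}

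It remains to prove that $X$ is aD. Fix an open cover $\cU$ of $X$. By a \emph{rational interval} we mean a set $[a,b]$ with $a<b$ rational. Let $\cI$ be the family of rational intervals $I$ such that every pair $p\subseteq\pi^{-1}[I]$ is contained in a member of $\cU$.

\begin{clm}\label{lebesgue}
The set $E=\re\setminus\bigcup\cI$ is countable.
\end{clm}
\begin{proof}
For each rational interval $I\notin\cI$, pick a pair $p_I\subseteq\pi^{-1}[I]$ which is contained in no member of $\cU$. Let $\cP$ be the countable family of these pairs. A point of $E$ lies in arbitrarily short rational intervals, none of which is in $\cI$; thus $E\subseteq L(\cP)$. If $E$ were uncountable, $\cP$ would be rich. By $(*)$, a member of $\cU$ meeting $X_{r_\cP}$ would then contain some $p_I$, a contradiction.
\end{proof}

\begin{clm}\label{local}
If $I\in\cI$, then every closed $F\subseteq\pi^{-1}[I]$ is $\cU$-good.
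\end{clm}
\begin{proof}
Subsets of fibers are closed discrete, hence $\cU$-good. So if $\pi[F]$ is countable, we are done by Claim \ref{sum}. Otherwise $F$ contains a fiber $A$ by Claim \ref{fiber}. As $|A|=\cont=|X|$, there is a surjection $f:A\rightarrow F$. For each $a\in A$ use $I\in\cI$ to choose $\phi(a)\in\cU$ with $\{a,f(a)\}\subseteq\phi(a)$. Then $A$ and $\phi$ witness that $F$ is $\cU$-good.
\end{proof}

The closed sets $X_r$ $(r\in E)$ and $\pi^{-1}[I]$ $(I\in\cI)$ cover $X$, and there are countably many of them by Claim \ref{lebesgue}. All their closed subsets are $\cU$-good, trivially for the fibers and by Claim \ref{local} for the others. By Claim \ref{sum}, every closed subset of $X$ is $\cU$-good. Thus $X$ is aD.
\end{proof}

\begin{center}
$\star$
\end{center}

We can now deduce Soukup's theorem, from a weaker hypothesis.

\begin{cor}\label{ch}
Assume CH, or in particular $(\diamondsuit^*)$. Then there is a locally countable, locally compact, 0-dimensional $T_2$ space of size $\omg$ which is aD, has only irreducible closed subspaces, and is not linearly D.
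\end{cor}
\begin{proof}
A $\diamondsuit^*$-sequence consists of $\omg$ countable families, and every infinite subset of $\omega$ belongs to one of them. So $(\diamondsuit^*)$ implies CH. Under CH the space of Theorem \ref{main} has size $\omg$, and Proposition \ref{irred} applies to it.
\end{proof}

\textbf{Remark:} The size in Theorem \ref{main} cannot be lowered in ZFC. Indeed, Soukup \cite[Proposition 5.13]{soukup} deduced from a theorem of Balogh that, under MA, every locally countable, locally compact aD-space of size less than $\cont$ is a D-space. In particular, the hypothesis of Corollary \ref{ch} cannot simply be dropped.

\end{document}
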